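\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\set}[2]{\{\, #1 : #2 \,\}}
\newcommand{\Cp}{\operatorname{C}_\mathrm{p}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\uhr}{\mathord{\upharpoonright}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fin}{\mathrm{Fin}}
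\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\agame}{\alpha_2^\mathrm{game}}

\title[Fr\'echet--Urysohn function spaces]{Hereditarily Lindel\"of spaces with\\
Fr\'echet--Urysohn function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{L-space, Lindel\"of powers, $\gamma$-space, Fr\'echet--Urysohn space,
amalgamation of convergent sequences, Proper Forcing Axiom.}
\subjclass[2020]{54D20, 54C35, 54A35, 03E57}

\begin{document}

\begin{abstract}
We study convergence in the spaces $\Cp(X)$ of continuous real-valued functions
on hereditarily Lindel\"of spaces. Our main result is that there is, in ZFC,
a hereditarily Lindel\"of space that is not hereditarily separable and whose
countable power is Lindel\"of. Its function space is Fr\'echet--Urysohn.
Thus, uncountable perfectly normal $\gamma$-spaces exist outright, although
it is consistent that all metrizable ones are countable.
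The example is sharp: We prove that, under the Proper Forcing Axiom,
every L-space has a non-Lindel\"of finite power.
We also solve the three problems of Tsaban and Zdomskyy on the game
associated with Arhangel'ski\u{\i}'s property $\alpha_2$.
\end{abstract}

\maketitle

\section{Function spaces over hereditarily Lindel\"of spaces}

All spaces are regular and Hausdorff. For a Tychonoff space $X$, let $\Cp(X)$ be the
subspace of $\R^X$ consisting of the continuous functions.
A space is \emph{countably tight} if every point in the closure of a set $A$ lies in the
closure of a countable subset of $A$. It is \emph{Fr\'echet--Urysohn} if every such point
is the limit of a sequence from $A$.

\begin{defn}[Gerlits--Nagy \cite{GN}]
A family of open sets is an \emph{$\w$-cover} of $X$ if each finite subset of $X$ is
contained in one of its members. The space $X$ is a \emph{$\gamma$-space} if from every
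$\w$-cover one can choose sets $U_1,U_2,\dots$ such that each point of $X$ lies in
$U_n$ for all but finitely many $n$.
\end{defn}

The space $\Cp(X)$ is Fr\'echet--Urysohn exactly when $X$ is a $\gamma$-space \cite{GN}.
By the Arhangel'ski\u{\i}--Pytkeev Theorem \cite{Arh92}, it is countably tight exactly when
$X^n$ is Lindel\"of for all $n$.

Uncountable $\gamma$-spaces are easy to find: The one-point compactification of an
uncountable discrete space is one. Metrizable $\gamma$-spaces, on the other hand, have
strong measure zero \cite{GN}, and in Laver's model \cite{Laver} they are all countable.
The hereditarily Lindel\"of spaces, equivalently, the perfectly normal Lindel\"of spaces,
are the natural class in which to look for a substitute.

Moore \cite{Moore} constructed in ZFC an \emph{L-space} $L$, that is, a nonseparable
hereditarily Lindel\"of space. Tsaban and Zdomskyy \cite{TZ} showed that $L$ comes
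close to being a $\gamma$-space: The separable subspaces of $\Cp(L)$ are metrizable.
(See \cite{ST} for further covering properties of $L$.)
They also showed that some finite power of $L$ is not Lindel\"of, so that $\Cp(L)$ is not
countably tight. Peng \cite{Peng} proved that the square of $L$ is already not Lindel\"of.
Peng and Wu \cite{PengWu} then postponed the failure to any prescribed finite power:
For each $n$, there is a topological group whose $n$th power is an L-space and whose
next power is not Lindel\"of.

Can the failure be avoided altogether? Several classical theorems restrict any
example in ZFC. Assume $\MA$. Then no L-space is compact (Juh\'asz \cite{Juhasz}),
no L-space has all finite powers hereditarily Lindel\"of (Kunen \cite{Kunen77}), and no
L-space embeds in a countably tight compact space (Szentmikl\'ossy \cite{Szent}).
More generally, no L-space embeds in a space whose finite powers are all Lindel\"of and
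countably tight (Todor\v{c}evi\'c \cite[Theorem~7.10]{Tod89}; see \cite[Lemma~3.2]{TZ}).
Nevertheless, one can repair all powers of $L$, up to the countable one, by adding points
to $L$, and remain hereditarily Lindel\"of.

\begin{thm}\label{main}
There is a hereditarily Lindel\"of space $Y$, containing Moore's L-space, such that:
\begin{enumerate}
\item The space $Y^\w$ is Lindel\"of.
\item The space $\Cp(Y)$ is Fr\'echet--Urysohn, and its separable subspaces are metrizable.
\end{enumerate}
In particular, there is an uncountable perfectly normal $\gamma$-space.
\end{thm}

The space $Y$ is not hereditarily separable, but it is separable.
Our second theorem shows that this cannot be helped.

\begin{thm}\label{pfa}
Assume the Proper Forcing Axiom. Every nonseparable space whose finite powers are all
Lindel\"of has an uncountable discrete subspace. In particular, $\Cp(X)$ is not countably
tight for any L-space $X$.
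\end{thm}

No assumption on tightness is made here. The assertion about L-spaces is quoted under
$\MA$ in the proof of \cite[Proposition~5.1]{MSS}, but the arguments from $\MA$ that we know
all need additional hypotheses, such as those listed above; see Problem~\ref{maprob}.

Theorem~\ref{main} is proved in Sections~\ref{sec:limit} and~\ref{sec:tvs}, and
Theorem~\ref{pfa} in Section~\ref{sec:pfa}. Section~\ref{sec:game}, which can be read
on its own, settles the problems from \cite{TZ} about the amalgamation game.

\section{Adding limit points to Moore's L-space}\label{sec:limit}

We recall the necessary parts of \cite{Moore}. For $0<\beta<\w_1$, fix a cofinal set
$C_\beta\sub\beta$ such that $0\in C_\beta$ and $C_\beta\cap\alpha$ is finite for all
$\alpha<\beta$. For $0<\alpha\le\beta$, the \emph{walk} from $\beta$ to $\alpha$ is the sequence
$\beta=\beta_0>\dots>\beta_k=\alpha$, where $\beta_{i+1}=\min(C_{\beta_i}\sm\alpha)$.
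Its \emph{lower trace} is the following finite subset of $\alpha$:
\[
L(\alpha,\beta):=\Bigl\{\,\max\bigcup_{j\le i}(C_{\beta_j}\cap\alpha) : i<k\,\Bigr\}.
\]
Let $e_\beta\colon\beta\to\w$, for $\beta<\w_1$, be the functions used in \cite{Moore}.
They are finite-to-one, and any two of them differ at only finitely many points of their
common domain. For $0<\alpha<\beta$, let $\osc(\alpha,\beta)$ be the number of pairs
$\xi<\xi'$ of consecutive elements of $L(\alpha,\beta)$ such that
\[
e_\alpha(\xi)\le e_\beta(\xi)\quad\text{and}\quad e_\alpha(\xi')>e_\beta(\xi').
\]
Put $\osc(0,\beta):=0$.

Let $\T$ be the unit circle in the complex plane. Fix points $z_\alpha\in\T$, for
$\alpha<\w_1$, that satisfy no nontrivial multiplicative relation. By Kronecker's Theorem,
for each finite set $a\sub\w_1$, the positive powers of $z_a:=(z_\alpha)_{\alpha\in a}$ are
dense in $\T^a$. Define $w_\beta\in\T^{\w_1}$ by
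$w_\beta(\alpha):=z_\alpha^{\osc(\alpha,\beta)+1}$ for $\alpha<\beta$, and
$w_\beta(\alpha):=1$ for $\alpha\ge\beta$. Moore's space is $L=\set{w_\beta}{\beta<\w_1}$.
For $\eta<\w_1$, let
\[
T_\eta:=\set{w_\beta\uhr\eta}{\eta\le\beta<\w_1}.
\]
We use two results about these objects.

\begin{thm}[{Moore \cite[Theorem~4.3 and Proposition~7.13]{Moore}}]\label{moore}
\mbox{}
\begin{enumerate}
\item Let $k,n\ge1$, let $\mathcal A$ be an uncountable family of pairwise disjoint
$k$-element subsets of $\w_1$, and let $B\sub\w_1$ be uncountable. There are $a\in\mathcal A$
and $\beta^0,\dots,\beta^{n-1}\in B$, all greater than $\max a$, such that
$\osc(\alpha,\beta^m)=\osc(\alpha,\beta^0)+m$ for all $\alpha\in a$ and $m<n$.
\item Each set $T_\eta$ is countable.
\end{enumerate}
\end{thm}

The following lemma isolates the argument by which Moore proved that $L$ is hereditarily
Lindel\"of.

\begin{lem}\label{dense}
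Let $I\sub\w_1$ be uncountable, and let $t_\eta\in T_\eta$ for $\eta\in I$. There is
$\gamma<\w_1$ such that, for each finite set $a\sub[\gamma,\w_1)$ and each nonempty open set
$O\sub\T^a$, there are uncountably many $\eta\in I$ with $a\sub\eta$ and $t_\eta\uhr a\in O$.
\end{lem}
\begin{proof}
It suffices to obtain one such $\eta$ for each pair $(a,O)$, since we may add to $a$ an
arbitrarily large coordinate on which $O$ imposes no restriction.
Call a pair \emph{bad} if there is no such $\eta$, and assume that there are bad pairs
above every $\gamma$.

Write $t_\eta=w_{\beta(\eta)}\uhr\eta$, where $\beta(\eta)\ge\eta$. By recursion on
$\iota<\w_1$, choose bad pairs $(a_\iota,O_\iota)$ and ordinals $\eta_\iota\in I$ such that
$a_\iota\sub\eta_\iota$, and $\beta(\eta_\kappa)<\min a_\iota$ for all $\kappa<\iota$.
Use the maximum metric on finite powers of $\T$. Passing to an uncountable set of indices,
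we may assume that there are $k$, $\eps>0$ and $n$ such that, for each $\iota$:
$|a_\iota|=k$, the set $O_\iota$ contains an open $\eps$-ball, and the set
$\set{z_{a_\iota}^m}{m<n}$ meets every open $\eps$-ball.

Apply Theorem~\ref{moore}(1) to the sets $a_\iota$ and the ordinals $\beta(\eta_\kappa)$.
We obtain a set $a=a_\iota$ and ordinals $\beta^m=\beta(\eta_{\kappa_m})$, for $m<n$.
As $\beta^m>\max a$, we have $\kappa_m\ge\iota$, and thus $a\sub\eta_{\kappa_m}$. Now
\[
t_{\eta_{\kappa_m}}\uhr a=w_{\beta^m}\uhr a=(w_{\beta^0}\uhr a)\cdot z_a^m\qquad(m<n).
\]
Since translations are isometries, one of these points lies in $O_\iota$; a contradiction.
\end{proof}

The lemma refers only to initial segments. Consequently, we are free to attach arbitrary
tails to the elements of $T_\eta$, as long as we use countably many tails for each $\eta$.

\begin{lem}\label{HL}
Let $Y\sub\T^{\w_1}$. Assume that, for each $\eta<\w_1$, we have $y\uhr\eta\in T_\eta$ for
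all but countably many $y\in Y$. Then $Y$ is hereditarily Lindel\"of.
\end{lem}
\begin{proof}
Fix a countable base for $\T$, and use it to define the basic open boxes of $\T^{\w_1}$.
If $Y$ is not hereditarily Lindel\"of, then there are points $y_\iota\in Y$ and basic boxes
$U_\iota\ni y_\iota$, for $\iota<\w_1$, with $y_\kappa\notin U_\iota$ whenever $\iota<\kappa$.
By the $\Delta$-System Lemma, we may assume that the support of $U_\iota$ is the disjoint union
$r\cup a_\iota$, where the sets $a_\iota$ are pairwise disjoint, and that all boxes have the
same sides on $r$.

For each $\eta$, pick $\kappa(\eta)\ge\eta$ such that
$t_\eta:=y_{\kappa(\eta)}\uhr\eta$ is in $T_\eta$. Let $\gamma$ be as in Lemma~\ref{dense},
and fix $\iota$ with $a_\iota\sub[\gamma,\w_1)$. There is $\eta>\iota$ such that
$y_{\kappa(\eta)}\uhr a_\iota$ lies in the projection of $U_\iota$ to $\T^{a_\iota}$.
Then $y_{\kappa(\eta)}\in U_\iota$; a contradiction.
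\end{proof}

The results of Peng \cite{Peng} and Peng--Wu \cite{PengWu} on non-Lindel\"of powers rest
on the rigid behavior of the differences $\osc(\alpha,\beta)-\osc(\alpha,\beta')$.
We use this rigidity to list the missing limit points.

\begin{defn}\label{tails}
Let $s$ be a function from a finite subset of $\w_1$ to $\w$. For $\alpha<\w_1$ with
$\dom s\sub\alpha$, let $o_s(\alpha)$ be the number of elements $\xi\in\dom s$ such that
$e_\alpha(\xi)\le s(\xi)$, and either $\xi=\max\dom s$, or the next element $\xi'$ of
$\dom s$ satisfies $e_\alpha(\xi')>s(\xi')$. In particular, $o_\emptyset=0$.

Let $V$ be a nonempty set of roots of unity. The space $Y_V$ consists of all
$y\in\T^{\w_1}$ for which there are $\xi<\w_1$, $v\in V$ and a function $s$ as above,
with $\dom s\sub\xi$, such that
\[
y\uhr\xi\in T_\xi\qquad\text{and}\qquad
y(\alpha)=v\cdot z_\alpha^{o_s(\alpha)}\ \text{ for all }\alpha\ge\xi.
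\]
The least such $\xi$ is the \emph{level} of $y$.
\end{defn}

\begin{prop}\label{basic}
The space $Y_V$ is hereditarily Lindel\"of and separable, but not hereditarily separable.
For each $\eta<\w_1$, the set $\set{y\uhr\eta}{y\in Y_V}$ is countable.
If $1\in V$, then $L\sub Y_V$.
\end{prop}
\begin{proof}
By Theorem~\ref{moore}(2), there are countably many points of each level.
If the level of $y$ is at least $\eta$, then $y\uhr\eta\in T_\eta$.
Thus, the set of restrictions to $\eta$ is countable, and Lemma~\ref{HL} applies.

Fix $v\in V$. Let $w_\beta^v\in Y_V$ be equal to $w_\beta$ below $\beta$ and to $v$
from $\beta$ on. Then $w^1_\beta=w_\beta$. For each $\alpha$, we have $w_\beta^v(\alpha)=v$
if $\beta\le\alpha$, whereas $w_\beta^v(\alpha)$ is not a root of unity if $\beta>\alpha$.
Hence the subspace $\set{w_\beta^v}{\beta<\w_1}$ is not separable.

Finally, we show that the points of level at most $\w$ are dense. Let $y\in Y_V$ have
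a greater level, and let $a\sub[\w,\w_1)$ be finite and nonempty. Given $k$, pick
natural numbers $\xi_1<\dots<\xi_{2k}$ at which all functions $e_\alpha$, for $\alpha\in a$,
are positive. Let $s(\xi_i):=\max_{\alpha\in a}e_\alpha(\xi_i)$ for odd $i$, and $s(\xi_i):=0$
for even $i$. Then $o_s(\alpha)=k$ for all $\alpha\in a$. Thus, some point of level at most
$\w$ agrees with $y$ on $\w$ and with $v\cdot z_a^k$ on $a$. Apply Kronecker's Theorem.
\end{proof}

For a limit ordinal $\delta$ and $0<\alpha<\delta$, we say that $\alpha$ is \emph{high}
for $\delta$ if
\[
e_\alpha(\mu)>e_\delta(\mu),\quad\text{where }\mu=\max(C_\delta\cap\alpha).
\]
The next lemma, which is based on the concatenation of lower traces from \cite{Moore},
explains the choice of the functions $o_s$.

\begin{lem}\label{additive}
Let $\delta\le\beta<\w_1$, where $\delta$ is a limit ordinal, and let
$s:=e_\beta\uhr L(\delta,\beta)$. There is $\zeta<\delta$, with $\dom s\sub\zeta$, such that
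\[
w_\beta(\alpha)=w_\delta(\alpha)\cdot z_\alpha^{o_s(\alpha)}
\]
for all $\alpha\in(\zeta,\delta)$ that are high for $\delta$.
\end{lem}
\begin{proof}
If $\beta=\delta$, then $s=\emptyset$ and there is nothing to prove. Otherwise, let
$\beta=\beta_0>\dots>\beta_k=\delta$ be the walk from $\beta$ to $\delta$.
Choose $\zeta\in C_\delta$ above the finite sets $C_{\beta_i}\cap\delta$, for $i<k$, and above all
points where $e_\beta$ and $e_\delta$ differ.

Let $\alpha\in(\zeta,\delta)$ be high for $\delta$, and let $\mu:=\max(C_\delta\cap\alpha)\ge\zeta$.
The sets $C_{\beta_i}$, for $i<k$, miss the interval $[\alpha,\delta)$. Thus, the walk from
$\beta$ to $\alpha$ begins with the walk from $\beta$ to $\delta$, and
\[
L(\alpha,\beta)=L(\delta,\beta)\cup L(\alpha,\delta),\qquad
\max L(\delta,\beta)<\mu=\min L(\alpha,\delta).
\]
Consider the pairs $\xi<\xi'$ counted by $\osc(\alpha,\beta)$. As $e_\beta$ and $e_\delta$ agree on
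$L(\alpha,\delta)$, exactly $\osc(\alpha,\delta)$ of them have $\xi\in L(\alpha,\delta)$.
As $e_\alpha(\mu)>e_\delta(\mu)=e_\beta(\mu)$, exactly $o_s(\alpha)$ of them have
$\xi\in L(\delta,\beta)$. Hence $\osc(\alpha,\beta)=\osc(\alpha,\delta)+o_s(\alpha)$.
\end{proof}

To apply this formula, we need a version of Lemma~\ref{dense} in which the relevant
coordinates are high.

\begin{lem}\label{high}
Let $S\sub\w_1$ be a stationary set of limit ordinals. There is $\gamma<\w_1$ such that,
for each finite set $a\sub[\gamma,\w_1)$ and each nonempty open set $O\sub\T^a$, there are
uncountably many $\iota\in S$ such that $a\sub\iota$, $w_\iota\uhr a\in O$, and every element of
$a$ is high for $\iota$.
\end{lem}
\begin{proof}
For $\mu<\w_1$ and $m<\w$, let $I_{\mu,m}$ be the set of all $\eta\in(0,\w_1)$ for which there is
$\iota\in S$ with
\begin{equation}\label{witness}
\iota>\eta,\qquad \max(C_\iota\cap\eta)=\mu,\qquad e_\iota(\mu)=m.
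\end{equation}
We claim that for each $\nu<\w_1$ there are $\mu>\nu$ and $m$ such that $I_{\mu,m}$ is
uncountable. By the Pressing Down Lemma, some $\nu'>\nu$ belongs to $C_\iota$ for uncountably
many $\iota\in S$. For each limit ordinal $\eta>\nu'$, pick such an $\iota>\eta$. Then
$\mu_\eta:=\max(C_\iota\cap\eta)$ lies in $[\nu',\eta)$. Pressing down again, we find that the pair
$(\mu_\eta,e_\iota(\mu_\eta))$ is the same for uncountably many $\eta$. This proves the claim.

It follows that there are a single $m$ and distinct ordinals $\mu_1,\mu_2,\dots$ such that all
sets $I_{\mu_k,m}$ are uncountable. For each $k$ and each $\eta\in I_{\mu_k,m}$, fix
$\iota(k,\eta)\in S$ as in \eqref{witness}. Let $\gamma_k$ be the ordinal that
Lemma~\ref{dense} provides for the elements $w_{\iota(k,\eta)}\uhr\eta\in T_\eta$.
Take $\gamma<\w_1$ above all $\gamma_k$ and all $\mu_k$.

Let $a$ and $O$ be given. As the functions $e_\alpha$ are finite-to-one, there is $k$ with
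$e_\alpha(\mu_k)>m$ for all $\alpha\in a$. For uncountably many $\eta\in I_{\mu_k,m}$,
we have $a\sub\eta$ and $w_\iota\uhr a\in O$, where $\iota=\iota(k,\eta)>\eta$.
For these $\eta$ and all $\alpha\in a$, we have $\mu_k<\alpha<\eta$, and thus
$\max(C_\iota\cap\alpha)=\mu_k$. Since $e_\alpha(\mu_k)>m=e_\iota(\mu_k)$, the ordinal
$\alpha$ is high for $\iota$.
\end{proof}

\begin{thm}\label{products}
Let $J$ be a nonempty countable set, and let $V_j$, for $j\in J$, be nonempty sets of roots of
unity. The product $P=\prod_{j\in J}Y_{V_j}$ is Lindel\"of if, and only if,
$\bigcap_{j\in J}V_j\neq\emptyset$.
\end{thm}
\begin{proof}
Call $y$ a \emph{cluster point} of a sequence $(x^\iota)_{\iota<\w_1}$ if every neighborhood of
$y$ contains $x^\iota$ for uncountably many $\iota$. In a Lindel\"of space, every such
sequence has a cluster point. The converse holds for $P$, whose weight is at most $\aleph_1$:
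If an open cover $\set{U_\iota}{\iota<\w_1}$ has no countable subcover, then a sequence of points
$x^\iota\notin\bigcup_{\kappa\le\iota}U_\kappa$ has no cluster point.

$(\Rightarrow)$ Pick $v_j\in V_j$, and let $x^\iota:=(w_\iota^{v_j})_{j\in J}$, in the notation
of the proof of Proposition~\ref{basic}. Let $y\in P$ be a cluster point of this sequence.
For $\iota>\alpha$, the value $x^\iota_j(\alpha)$ does not depend on $j$. Thus, $y_j(\alpha)$
does not depend on $j$. Fix $\alpha$ above the levels of all $y_j$. Then
$y_j(\alpha)=u_j\cdot z_\alpha^{k_j}$ for some $u_j\in V_j$ and some integer $k_j$.
Since $z_\alpha$ is not a root of unity, all $k_j$ are equal, and hence so are all $u_j$.

$(\Leftarrow)$ Fix $v\in\bigcap_jV_j$ and a sequence $(x^\iota)_{\iota<\w_1}$ in $P$.
Let $M$ be a countable elementary submodel of a large enough $H(\theta)$, containing this
sequence, the sequence $(V_j)_{j\in J}$, and the sequences of the sets $C_\beta$, the functions
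$e_\beta$ and the points $z_\alpha$. Let $\delta:=M\cap\w_1$ and $x:=x^\delta$.
Let $J_0$ be the set of all $j\in J$ such that the level of $x_j$ is smaller than $\delta$.
We define a point $y\in P$.

For $j\in J_0$, let $y_j:=x_j$. As there are countably many points of each level, $x_j\in M$.

For $j\notin J_0$, there is $\beta_j\ge\delta$ with $x_j\uhr\delta=w_{\beta_j}\uhr\delta$.
Let $s_j:=e_{\beta_j}\uhr L(\delta,\beta_j)$. This is a finite subset of $\delta\times\w$, and thus
$s_j\in M$. Define $y_j\in Y_{V_j}$ by
\[
y_j(\alpha):=
\begin{cases}
x_j(\alpha) & \alpha<\delta,\\
v\cdot z_\alpha^{o_{s_j}(\alpha)} & \alpha\ge\delta.
\end{cases}
\]

We prove that $y$ is a cluster point. Fix $\eps>0$ and finite sets $F\sub J$, $b\sub\delta$ and
$a\sub[\delta,\w_1)$. We need uncountably many $\iota$ such that
\begin{equation}\label{close}
|x^\iota_j(\alpha)-y_j(\alpha)|<\eps\qquad(j\in F,\ \alpha\in a\cup b).
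\end{equation}
For $j\in F\sm J_0$ and $\alpha\in b$, pick an arc $A_{j,\alpha}\in M$ of diameter smaller than
$\eps$ that contains $x_j(\alpha)$. Let $\zeta<\delta$ satisfy Lemma~\ref{additive} for all
$\beta_j$ with $j\in F\sm J_0$. Let $S$ be the set of all limit ordinals $\iota\in(\zeta,\w_1)$
with the following properties:
\begin{enumerate}
\item[(i)] $x^\iota_j=x_j$ for all $j\in F\cap J_0$.
\item[(ii)] $x^\iota_j(\alpha)\in A_{j,\alpha}$ for all $j\in F\sm J_0$ and $\alpha\in b$.
\item[(iii)] $x^\iota_j(\alpha)=w_\iota(\alpha)\cdot z_\alpha^{o_{s_j}(\alpha)}$ for all
$j\in F\sm J_0$ and all $\alpha\in(\zeta,\iota)$ that are high for $\iota$.
\end{enumerate}
This definition involves finitely many parameters, all in $M$. Thus, $S\in M$.
By Lemma~\ref{additive}, $\delta\in S$. Since $\delta$ lies in every closed unbounded subset of
$\w_1$ that belongs to $M$, the set $S$ is stationary.

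By elementarity, Lemma~\ref{high} holds for $S$ with some $\gamma<\delta$. Hence there are
uncountably many $\iota\in S$ such that $a\sub\iota$ and, for each $\alpha\in a$, the ordinal
$\alpha$ is high for $\iota$ and $|w_\iota(\alpha)-v|<\eps$. Each such $\iota$ satisfies
\eqref{close}. For $j\in J_0$, this follows from (i). For $j\notin J_0$, it follows from (ii)
if $\alpha\in b$, and from (iii) if $\alpha\in a$.
\end{proof}

\section{Products of Fr\'echet--Urysohn topological vector spaces}\label{sec:tvs}

The next lemma is proved in the same way as the corresponding assertion about $L$
\cite[Theorem~3.3]{TZ}.

\begin{lem}\label{metr}
Every separable subspace of $\Cp(Y_V)$ is metrizable.
\end{lem}
\begin{proof}
Let $D\sub\Cp(Y_V)$ be countable. As $Y_V$ is hereditarily Lindel\"of, the preimage of a
rational interval under an element of $D$ is a countable union of basic open sets.
Thus, there is $\eta<\w_1$ such that, for each $f\in D$, the value $f(y)$ depends only on
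$y\uhr\eta$. The functions with this property form a closed subspace of $\R^{Y_V}$, homeomorphic
to $\R^Z$ for $Z=\set{y\uhr\eta}{y\in Y_V}$. By Proposition~\ref{basic}, $Z$ is countable.
Hence the closure of $D$ is metrizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y:=Y_{\{1\}}$. By Proposition~\ref{basic}, $Y$ is hereditarily Lindel\"of and contains $L$.
By Theorem~\ref{products}, $Y^\w$ and all finite powers of $Y$ are Lindel\"of.
Thus, $\Cp(Y)$ is countably tight. A countably tight space whose countable subspaces are
metrizable is Fr\'echet--Urysohn, so Lemma~\ref{metr} completes the proof.
\end{proof}

Todor\v{c}evi\'c \cite{Tod93} constructed, in ZFC, two Fr\'echet--Urysohn function spaces whose
product is not countably tight. By varying $V$, we obtain this with hereditarily Lindel\"of
domains, and we can prescribe the behavior of all finite products.

\begin{thm}\label{pattern}
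Let $\cK$ be a family of nonempty finite subsets of $\N$ that contains all singletons and is
closed under taking nonempty subsets. There are hereditarily Lindel\"of spaces $X_1,X_2,\dots$
such that, for each nonempty finite set $F\sub\N$, the space $\prod_{n\in F}\Cp(X_n)$ is
Fr\'echet--Urysohn if $F\in\cK$, and is not countably tight if $F\notin\cK$.
\end{thm}
\begin{proof}
Pick distinct roots of unity $v_G$, for $G\in\cK$. Let $V_n:=\set{v_G}{n\in G\in\cK}$ and
$X_n:=Y_{V_n}$. Then $\bigcap_{n\in F}V_n$ is nonempty exactly when $F\in\cK$.
Let $X$ be the topological sum of the spaces $X_n$, for $n\in F$, so that
$\prod_{n\in F}\Cp(X_n)=\Cp(X)$. By Lemma~\ref{metr}, the countable subspaces of this product
are metrizable.

If $F\in\cK$, then by Theorem~\ref{products} each finite power of $X$ is a finite union of
Lindel\"of spaces. Thus, $\Cp(X)$ is countably tight, and hence Fr\'echet--Urysohn.
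If $F\notin\cK$, then $X^{|F|}$ has the closed non-Lindel\"of subspace $\prod_{n\in F}X_n$.
\end{proof}

For sets of reals, none of the following phenomena occurs in Laver's model.

\begin{cor}
In the class of perfectly normal spaces, being a $\gamma$-space is preserved neither by
subspaces, nor by sums of two spaces, nor by products of two spaces.
\end{cor}
\begin{proof}
The subspace $L$ of $Y_{\{1\}}$ is not a $\gamma$-space \cite[Theorem~3.3]{TZ}.
The proof of Theorem~\ref{main} shows that $Y_{\{1\}}$ and $Y_{\{-1\}}$ are $\gamma$-spaces.
Their product is not Lindel\"of, and is closed in the square of their sum.
\end{proof}

\section{Powers of L-spaces}\label{sec:pfa}

We use Todor\v{c}evi\'c's method of forcing with elementary submodels as side conditions
\cite{Tod89}. The Lindel\"of property of the finite powers is what makes the forcing proper.

\begin{proof}[Proof of Theorem~\ref{pfa}]
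Let $X$ be a nonseparable space whose finite powers are Lindel\"of. Take an ultrafilter $\cU$ on
$X$ that contains the complement of the closure of each countable set. It is nonprincipal
and converges to at most one point. Thus, the set $Z$ of all points that have a neighborhood
outside $\cU$ belongs to $\cU$.

Fix a regular cardinal $\theta>\aleph_1$ with $X$ and its topology in $H(\theta)$.
By a \emph{triple} we mean $(N,x,U)$, where $N$ is a countable elementary submodel of
$H(\theta)$, and $U$ is an open subset of $X$ with
\[
x\in U,\qquad U\notin\cU,\qquad \overline U\cap N=\emptyset.
\]
Let $\bbP$ consist of the finite sets of triples that can be listed as $(N_i,x_i,U_i)$, for $i<k$,
so that
\[
(N_i,x_i,U_i)\in N_j\quad\text{and}\quad x_j\notin U_i\qquad(i<j<k).
\]
Larger sets are stronger conditions. For $i<j$ we also have $N_i\sub N_j$ and $x_i\in N_j$,
and hence $x_i\notin U_j$.

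Let $N$ be a countable elementary submodel of $H(\theta)$, and let $p\in\bbP\cap N$.
Then $p$ can be extended by a triple of the form $(N,x,U)$. Indeed, the set
\[
Z\sm\Bigl(\overline{X\cap N}\cup\bigcup\set{U'}{(N',x',U')\in p}\Bigr)
\]
is in $\cU$. Choose $x$ in this set, and choose $U$ by regularity.

We prove that $\bbP$ is proper. Let $M$ be a countable elementary submodel of a large enough
$H(\chi)$, containing the space $X$, $\theta$ and $\bbP$, and let $p\in\bbP\cap M$.
Let $N:=M\cap H(\theta)$, and extend $p$ to a condition $q$ by a triple $(N,x,U)$.
To see that $q$ is $(M,\bbP)$-generic, let $D\in M$ be a dense subset of $\bbP$, and let
$r\in D$ extend $q$. We must find an element of $D\cap M$ compatible with $r$.

Let $r_0$ be the set of triples of $r$ that precede $(N,x,U)$. Then $r_0\in M$. List the
remaining triples of $r$ as $(N_i,x_i,U_i)$, for $i<n$, with $N_0=N$. For each condition
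$r'\in D$ that consists of $r_0$ followed by $n$ further triples $(N'_i,x'_i,U'_i)$, let
\[
W(r'):=X\sm\bigcup_{i<n}\overline{U'_i}.
\]
The family $\cW$ of all these open sets belongs to $M$.

The sets $W^n$, for $W\in\cW$, cover $X^n$. Otherwise, by elementarity, some point of
$X^n\cap M$ is not covered. This is impossible, because $W(r)\in\cW$, and
$X\cap M=X\cap N\sub W(r)$.

As $X^n$ is Lindel\"of, countably many elements of $\cW$ suffice for this cover. By elementarity,
we may take them from $M$. Hence there is $W\in\cW\cap M$ with $x_0,\dots,x_{n-1}\in W$.
Choose $r'\in D\cap M$ as above with $W=W(r')$. All triples of $r'$ belong to $N$, and
$x_i\notin U'_j$ for all $i,j<n$. Therefore, $r\cup r'$ is a condition.

Thus, $\bbP$ is proper. For each $\alpha<\w_1$, the conditions containing a triple $(N,x,U)$ with
$\alpha\in N$ form a dense set. By the Proper Forcing Axiom, some filter $G$ meets all these sets.
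Then $\bigcup G$ is uncountable, and $x'\notin U$ for all distinct triples
$(N,x,U),(N',x',U')\in\bigcup G$. The points appearing in $\bigcup G$ form an uncountable
discrete subspace of $X$.

For the last assertion, note that an L-space has no uncountable discrete subspace, and apply
the Arhangel'ski\u{\i}--Pytkeev Theorem.
\end{proof}

Under the Continuum Hypothesis, there is a compact L-space \cite{Kunen81}. We obtain the
following conclusion.

\begin{cor}
If the Proper Forcing Axiom is consistent, then the existence of an L-space with a countably
tight function space is independent of ZFC. So is the existence of an L-space whose product with
every Lindel\"of space is Lindel\"of.\qed
\end{cor}

\section{The amalgamation game}\label{sec:game}

In this section, a \emph{sequence} converging to $x$ is a countably infinite set that does not
contain $x$ and is almost contained in each neighborhood of $x$. Following
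Arhangel'ski\u{\i} \cite{Arh72}, a space is $\alpha_1$ (respectively, $\alpha_2$) if any
sequences $S_1,S_2,\dots$ with a common limit have cofinite (respectively, infinite) subsets whose
union converges to that limit. By Lemma~\ref{metr}, the spaces $\Cp(Y_V)$ are $\alpha_1$.

Tsaban and Zdomskyy \cite{TZ} introduced the game $\agame(E,x)$, for a point $x$ of a space $E$.
In inning $n$, ONE presents a sequence converging to $x$, and TWO selects an infinite
subset of it. TWO wins when the union of the selected sets converges to $x$.
If $E$ is $\alpha_1$, then ONE has no winning strategy at any point, and this in turn implies that
$E$ is $\alpha_2$ \cite[Section~2]{TZ}. They asked whether the first implication can be reversed for
topological groups \cite[Problem~4.1(5)]{TZ}, and whether the second can be reversed for
function spaces \cite[Problem~4.2]{TZ}. They also asked the latter question for groups with a
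formally stronger property $\alpha_{2^-}$ \cite[Problem~4.1(4)]{TZ}.

In Laver's model, all $\alpha_2$ spaces are $\alpha_1$ (Dow \cite{Dow}), so both implications can be
reversed there. Fr\'echet--Urysohn function spaces are $\alpha_2$ \cite{Nyikos,Scheepers}, and
$\alpha_2$ function spaces are $\alpha_{2^-}$ \cite[Section~2]{TZ}. Hence the next two theorems show
that none of the three questions is decided by ZFC. Both proofs use the method of Galvin and
Miller \cite{GM}. We identify the power set of a countably infinite set with the Cantor space, and
write $\Fin$ for the family of its finite subsets.

\begin{thm}
Assume the Continuum Hypothesis. There is a subspace $X$ of the Cantor space such that $\Cp(X)$ is
Fr\'echet--Urysohn and ONE has a winning strategy in $\agame(\Cp(X),0)$.
\end{thm}
\begin{proof}
We work in the power set of $I:=\N\times\N$, whose \emph{columns} are the sets
$I_n:=\{n\}\times\N$. Enumerate, with indices $\alpha<\w_1$, the countable families
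$\cU_\alpha$ of open sets, the infinite sets $A_\alpha\sub I$, and the sequences
$(B^\alpha_n)_{n\in\N}$ of infinite sets $B^\alpha_n\sub I_n$.
We choose sets $P_\alpha,x_\alpha\sub I$ by recursion. Write
$X_\alpha:=\Fin\cup\set{x_\beta}{\beta<\alpha}$, and $P_F:=\bigcup_{\beta\in F}P_\beta$ for finite sets $F$.
The requirements are as follows.
\begin{enumerate}
\item[(a)] If $\cU_\alpha$ is an $\w$-cover of $X_\alpha$, then there are
$U_1,U_2,\ldots\in\cU_\alpha$ such that each element of $X_\alpha$, and each subset of $I$ almost
disjoint from $P_\alpha$, lies in $U_k$ for all but finitely many $k$.
\item[(b)] Let $A$ be a column or one of the sets $A_\beta$ with $\beta\le\alpha$, and let
$F\sub\alpha$ be finite. If $A\sm P_F$ is infinite, then so is $A\sm(P_F\cup P_\alpha)$.
\item[(c)] The set $x_\alpha$ has at most one point in each column, and is almost disjoint from
$P_\beta$ for all $\beta\le\alpha$.
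\item[(d)] If for each finite $F\sub\alpha+1$ there are infinitely many $n$ with
$B^\alpha_n\not\sub P_F$, then $x_\alpha$ is an infinite subset of $\bigcup_nB^\alpha_n$.
\end{enumerate}

If the hypothesis of (a) fails, let $P_\alpha:=\emptyset$. Otherwise, enumerate $X_\alpha$ in
type $\w$, and choose sets $U_k\in\cU_\alpha$ and pairwise disjoint finite sets $J_k\sub I$ as follows.
Let $U_k$ contain the first $k$ elements of $X_\alpha$ and all subsets of
$J_1\cup\dots\cup J_{k-1}$. As $U_k$ is open, there is a finite set $J_k$, disjoint from the earlier
ones, such that every subset of $I$ disjoint from $J_k$ lies in $U_k$.
For any infinite $K\sub\N$, the set $P_\alpha:=\bigcup_{k\in K}J_k$ satisfies (a), as witnessed by
$(U_k)_{k\in K}$. Requirement (b) concerns countably many infinite sets. We meet it by alternately
adding an element to $K$ and reserving a new point of one of these sets to be kept out of
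$P_\alpha$, treating each set infinitely often.

If the hypothesis of (d) fails, let $x_\alpha:=\emptyset$. Otherwise, write $\alpha+1$ as an
increasing union of finite sets $F_k$, choose $n_1<n_2<\cdots$ and points
$i_k\in B^\alpha_{n_k}\sm P_{F_k}$, and let $x_\alpha:=\set{i_k}{k\in\N}$.

Let $X:=\Fin\cup\set{x_\alpha}{\alpha<\w_1}$. Every $\w$-cover of $X$ contains a countable one.
By (a) and (c), $X$ is a $\gamma$-space. For $i\in I$, let $f_i\in\Cp(X)$ be the characteristic
function of $\set{x\in X}{i\in x}$. These functions are distinct and nonzero. For an infinite set
$B\sub I$, the sequence $\set{f_i}{i\in B}$ converges to $0$ exactly when $B$ is almost disjoint from
all elements of $X$. We identify this sequence with $B$. By (c), the infinite subsets of columns are
legal moves for ONE.

Suppose that TWO has selected $B_1,\dots,B_{n-1}$. Let $\xi_n$ be the least ordinal such that these
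sets are all among the $A_\beta$ with $\beta\le\xi_n$. By (b), $I_n\sm P_F$ is infinite for all finite
$F$. Thus, $I_n$ has an infinite subset that is almost disjoint from $P_\beta$ for all
$\beta\le\xi_n$. ONE plays such a subset.

Consider a play according to this strategy, and a finite set $F\sub\w_1$. Let $F_0$ consist of all
$\beta\in F$ with $\beta\le\xi_n$ for some $n$. The ordinals $\xi_n$ are nondecreasing, so
$B_n\sm P_{F_0}$ is infinite for all large $n$. The elements of $F\sm F_0$ are greater than
$\xi_{n+1}$ and than all elements of $F_0$. Applying (b) to them in increasing order, we see that
$B_n\sm P_F$ is infinite for all large $n$. Take $\alpha$ such that $B^\alpha_n=B_n$ for all $n$.
By (d), $x_\alpha$ is an infinite subset of $\bigcup_nB_n$, and ONE wins.
\end{proof}

\begin{thm}
Assume the Continuum Hypothesis, or just $\mathfrak b=\aleph_1$. There is a subspace $X$ of the Cantor
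space such that $\Cp(X)$ is not $\alpha_1$, but ONE has no winning strategy in $\agame(\Cp(X),0)$.
\end{thm}
\begin{proof}
Choose infinite sets $x_\alpha\sub\N$, for $\alpha<\w_1$, such that $x_\beta\sm x_\alpha$ is finite
whenever $\alpha<\beta$, and no function eventually dominates all their increasing enumerations.
Let $X:=\Fin\cup\set{x_\alpha}{\alpha<\w_1}$.

For $m\ge n$, let $g_{nm}(x)$ be $1$ if $m$ is the $n$th element of $x$, and $0$ otherwise.
For each $n$, these functions form a sequence converging to $0$ in $\Cp(X)$. If a set
$\set{g_{nm}}{n\in\N,\ m\ge h(n)}$ converged to $0$, then $h$ would eventually dominate all the
enumerations. Thus, $\Cp(X)$ is not $\alpha_1$.

Let $S$ be a sequence converging to $0$. Choose distinct functions $f_k\in S$ and numbers
$a_1<a_2<\cdots$ such that $|f_k(x)|<1/k$ for all $x\in X$ disjoint from $[a_k,a_{k+1})$.
To do so, first take $f_k$ with $|f_k|<1/k$ on all subsets of $[1,a_k)$, and then obtain $a_{k+1}$
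by continuity. Some $x_\alpha$ misses infinitely many of these intervals, since otherwise the
function $n\mapsto a_{2n}$ would eventually dominate all the enumerations. Fix such an
$\alpha=\alpha(S)$, and let
\[
S':=\set{f_k}{x_\alpha\cap[a_k,a_{k+1})=\emptyset}.
\]
For all $\beta\ge\alpha(S)$ and $l\in\N$, the sequence $S'$ converges to $0$ uniformly on the set
$K_{\beta,l}:=\set{x\in X}{x\sub x_\beta\cup[1,l]}$.

We finish as in the argument for $\alpha_1$ spaces in \cite[Section~2]{TZ}.
Fix a strategy for ONE, and consider the plays in which TWO answers each move $S$ by a cofinite
subset of $S'$. The family $\cF=\set{S_l}{l\in\N}$ of the moves of ONE in these plays is countable.
Take $\beta<\w_1$ above all $\alpha(S_l)$. The sets $K_{\beta,l}$ cover all but countably many points
of $X$. Hence $X$ is an increasing union of sets $X_l$, on each of which every sequence $S'$, for
$S\in\cF$, converges uniformly. Let $B_l$ be a cofinite subset of $S'_l$ whose elements $f$ satisfy
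$|f|<1/l$ on $X_l$. Then $\bigcup_lB_l$ converges to $0$. TWO defeats the strategy by
answering each move $S_l$ with $B_l$.
\end{proof}

\section{Open problems and closing remarks}

The forcing in Section~\ref{sec:pfa} does not have the countable chain condition, and we have
not determined whether Martin's Axiom suffices for Theorem~\ref{pfa}.

\begin{prob}\label{maprob}
Does $\MA$ imply that every L-space has a non-Lindel\"of finite power?
\end{prob}

By Theorem~\ref{main}, a positive solution must use that the whole space is nonseparable.
The theorems of Szentmikl\'ossy and Todor\v{c}evi\'c quoted above need only a nonseparable
subspace, and they become false if the tightness hypothesis is replaced, for spaces with
Lindel\"of finite powers, by the hereditary Lindel\"of property.

Repov\v{s} and Zdomskyy \cite{RZ} showed that the semigroup generated by $L$ is hereditarily
Lindel\"of, and Peng and Wu \cite{PengWu} constructed L-groups. The group generated by our
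space $Y$ has Lindel\"of finite powers, being a countable union of continuous images of finite
powers of $Y$. It is not hereditarily Lindel\"of: For each $\eta<\w_1$, it contains a nontrivial
element that is equal to $1$ on $\eta$, so its identity is not a $G_\delta$ point.

\begin{prob}
Is there, in ZFC, a hereditarily Lindel\"of topological group that is not hereditarily separable
and whose finite powers are all Lindel\"of?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Arh72} A. Arhangel'ski\u{\i}, \emph{The frequency spectrum of a topological space and the
classification of spaces}, Soviet Mathematics Doklady \textbf{13} (1972), 1185--1189.

\bibitem{Arh92} A. Arhangel'ski\u{\i}, \textbf{Topological Function Spaces}, Kluwer, Dordrecht, 1992.

\bibitem{Dow} A. Dow, \emph{Two classes of Fr\'echet--Urysohn spaces},
Proceedings of the American Mathematical Society \textbf{108} (1990), 241--247.

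\bibitem{GM} F. Galvin and A. Miller, \emph{$\gamma$-sets and other singular sets of real numbers},
Topology and its Applications \textbf{17} (1984), 145--155.

\bibitem{GN} J. Gerlits and Zs. Nagy, \emph{Some properties of $C(X)$, I},
Topology and its Applications \textbf{14} (1982), 151--161.

\bibitem{Juhasz} I. Juh\'asz, \emph{Martin's axiom solves Ponomarev's problem},
Bulletin de l'Acad\'emie Polonaise des Sciences \textbf{18} (1970), 71--74.

\bibitem{Kunen77} K. Kunen, \emph{Strong S and L spaces under MA}, in:
\textbf{Set-Theoretic Topology}, Academic Press, New York, 1977, 265--268.

\bibitem{Kunen81} K. Kunen, \emph{A compact L-space under CH},
Topology and its Applications \textbf{12} (1981), 283--287.

\bibitem{Laver} R. Laver, \emph{On the consistency of Borel's conjecture},
Acta Mathematica \textbf{137} (1976), 151--169.

\bibitem{MSS} N. May, S. Spadaro and P. Szeptycki,
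\emph{A new class of spaces with all finite powers Lindel\"of}, arXiv:1302.5287.

\bibitem{Moore} J. Moore, \emph{A solution to the L space problem},
Journal of the American Mathematical Society \textbf{19} (2006), 717--736.

\bibitem{Nyikos} P. Nyikos, \emph{Metrizability and the Fr\'echet--Urysohn property in topological
groups}, Proceedings of the American Mathematical Society \textbf{83} (1981), 793--801.

\bibitem{Peng} Y. Peng, \emph{An L space with non-Lindel\"of square},
Topology Proceedings \textbf{46} (2015), 233--242.

\bibitem{PengWu} Y. Peng and L. Wu, \emph{A Lindel\"of group with non-Lindel\"of square},
Advances in Mathematics \textbf{325} (2018), 215--242.

\bibitem{RZ} D. Repov\v{s} and L. Zdomskyy, \emph{A new Lindel\"of topological group},
arXiv:1002.4508.

\bibitem{Scheepers} M. Scheepers, \emph{$C_p(X)$ and Arhangel'ski\u{\i}'s $\alpha_i$ spaces},
Topology and its Applications \textbf{89} (1998), 265--275.

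\bibitem{ST} M. Scheepers and F. Tall, \emph{Lindel\"of indestructibility, topological games and
selection principles}, Fundamenta Mathematicae \textbf{210} (2010), 1--46.

\bibitem{Szent} Z. Szentmikl\'ossy, \emph{S-spaces and L-spaces under Martin's axiom},
Colloquia Mathematica Societatis J\'anos Bolyai \textbf{23} (1980), 1139--1145.

\bibitem{Tod89} S. Todor\v{c}evi\'c, \textbf{Partition Problems in Topology},
Contemporary Mathematics 84, American Mathematical Society, Providence, 1989.

\bibitem{Tod93} S. Todor\v{c}evi\'c, \emph{Some applications of S and L combinatorics},
Annals of the New York Academy of Sciences \textbf{705} (1993), 130--167.

\bibitem{TZ} B. Tsaban and L. Zdomskyy, \emph{Arhangel'ski\u{\i} sheaf amalgamations in topological
groups}, Fundamenta Mathematicae \textbf{232} (2016), 281--293; arXiv:1103.4957.

\end{thebibliography}

\end{document}
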